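# Evaporation of the B ball below the pion threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

In gauge-mediated SUSY breaking (GMSB), Affleck–Dine baryogenesis can leave large squark Q balls, or B balls, as dark matter. They evaporate through baryon-number-violating operators. The rate induced by the dimension-5 operator has been estimated only when the energy per baryon $\omega$ allows pion emission, and then only up to an unknown hadronic factor. For smaller $\omega$ the quark is trapped by a strongly coupled surface. We show that the inclusive rate can be obtained without knowing the surface dynamics, because the canonical anticommutation relations inside the ball give a sum rule in every partial wave. For the GMSB B ball this fixes the rate to within a factor of 3.5 either way, from $\omega\simeq1$ GeV down to a few MeV. For the supergravity B ball it fixes the rate exactly in the limit of a Gaussian profile. There is no pion threshold and no chiral suppression.

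## 1 Introduction

Squark flat directions support Q balls [1]. In the GMSB model their energy per baryon $\omega$ can be less than the nucleon mass, which makes them candidates for dark matter [2, 3]. They are stable only if baryon number is conserved.

Hisano, Nojiri and Okada (HNO) [4] studied their evaporation through the superpotential operator $\bar u\bar e\bar u\bar d/M_5$. They used the method of Cohen, Coleman, Georgi and Manohar [5], in which both fermions of a pair escape freely. Their result has three limitations:

- It needs the final state $e^+\pi^-$, and hence $\omega\gtrsim210$ MeV. The larger balls, which direct searches favour, typically lie below this threshold.
- It contains a chirality-flip factor, which they set to 1 but which they note may be $10^{-3}$.
- It does not apply when the primary quark is too heavy to leave the ball.

The method of [5] has since been extended numerically to realistic profiles, a heavy Majorana fermion and gauged Q balls [6, 7, 8]. In these calculations the exterior wave functions are known. Later work on baryon-number violation treats operators in the scalar potential [9, 10, 11], and work on the surface treats the reflection of incident quarks [12, 13]. We know of no calculation of the evaporation rate with a trapped quark.

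In this article we remove the three limitations. Let $\Gamma$ be the inclusive rate at which a ball of baryon number $Q$, in its ground state, emits a primary positron and loses one baryon. For the GMSB B ball we prove

$$
\Gamma=c\,\frac{\omega^3Q^2}{432\pi^4M_5^2},\qquad 0.35<c<4.3, \tag{1}
$$

for any dynamics at the surface. For the supergravity B ball, in the limit in which its profile is Gaussian out to arbitrarily large radius, we prove

$$
\Gamma=\frac{|K|^{3/2}m_{3/2}^3Q^2}{16\sqrt2\,\pi^{5/2}M_5^2}\,[1+O(K)] . \tag{2}
$$

Both results hold for $\omega/3\gg m_e$, at lowest order in $1/M_5$ and in the weak couplings of the interior. The assumptions are listed in Section 2.

The idea that a smeared inclusive rate is insensitive to confinement is quark–hadron duality [14]. Here we need a version with error bounds, since the ball is only a few wavelengths across. The tools are classical: Krein's directing functionals and de Branges spaces [15], and majorants of exponential type [16]. Their application to the B ball, and the resulting bounds, are new to our knowledge.

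Section 2 describes the interior of the ball, and Section 3 derives the sum rule. Sections 4 and 5 prove (1) and (2). Section 6 gives the constraint on $M_5$, and Section 7 contains our conclusions.

## 2 Interior of the B ball in the GMSB model

We take the flat direction used by HNO,

$$
\bar u_2^{1}=\bar d_1^{2}=\bar d_2^{3}=\phi/\sqrt3,\qquad |\phi|=\tilde\phi(r),
$$

where upper indices denote colour and lower indices generation. The phase of $\phi$ rotates with frequency $\mu=\omega/3$, where $\omega=dm_Q/dQ$ and $m_Q$ is the mass of the ball. The two standard profiles [3, 4] are

$$
\text{GMSB:}\quad \tilde\phi=\phi_0\frac{\sin\mu r}{\mu r}\quad\Big(r<\frac{\pi}{\mu}\Big),\qquad \phi_0^2=\frac{3Q\mu^2}{4\pi^2}, \tag{3}
$$

$$
\text{supergravity:}\quad \tilde\phi=\phi_0e^{-r^2/2R^2},\qquad R=\frac{1}{|K|^{1/2}\mu},\qquad \phi_0^2=\frac{3Q|K|^{3/2}\mu^2}{2\pi^{3/2}} . \tag{4}
$$

In (4), $\mu=m_{3/2}$, and $K$ is the coefficient of the one-loop correction to the potential. We denote the radius of the surface by $R_c$. It equals $\pi/\mu$ in (3), and in (4) it is the radius at which the Gaussian profile ends.

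The operator $\epsilon^{abc}\bar u_{1a}\bar e\,\bar u_{2b}\bar d_{1c}/M_5$ gives a mass term between $\bar u_1^3$ and $\bar e$, of size

$$
v(r)=\frac{\tilde\phi(r)^2}{3M_5}\equiv v_0\,\frac{\tilde\phi(r)^2}{\phi_0^2}.
$$

Inside the ball the gauge group is broken to SU(2)×U(1), and the Higgs expectation values vanish. The quark $\bar u_1^3$ is an SU(2) singlet. It gets no mass from the Yukawa couplings, and it does not mix with the gauginos, because its own squark has no expectation value. It is therefore a massless, weakly coupled Weyl fermion. The same is true of $\bar u_3$. If the operator appears with both $\bar u_1$ and $\bar u_3$, or with both $\bar d_1$ and $\bar d_2$, the coefficients add in quadrature in $1/M_5^2$.

Let $\psi^\dagger(g)$ create this antiquark with wave function $g$ and remove two squarks from the condensate. It lowers $Q$ by one. Let $H_0$ be the full baryon-number-conserving Hamiltonian of the ball, including confinement and everything else that happens at the surface. Put $\Omega=2\mu$, and let $D$ be the free Weyl Hamiltonian. We make three assumptions.

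**(i) The quark is free in the interior.** For smooth $f$ and $g$ supported in $r<R_c$,

$$
\{\psi(f),\psi^\dagger(g)\}=\langle f,g\rangle,\qquad [H_0,\psi^\dagger(g)]=\psi^\dagger\big((D-\Omega)g\big). \tag{5}
$$

This neglects corrections of order $\alpha$ and the exchange of particles made heavy by the condensate. We also neglect $v$ outside $R_c$.

**(ii) The primary positron is free and massless.** This requires $\mu\gg m_e$.

**(iii) The ball is in its ground state.** It is an eigenstate $\Psi$ of $H_0$ with energy $E$, and states of baryon number $Q\pm1$ have energy at least $E\pm\omega$. As usual, we neglect terms of order $\omega/Q$ and any even–odd staggering in $Q$.

We assume nothing else about the surface. It may reflect the quark, convert it into other particles, or emit pions.

## 3 Sum rule for the trapped quark

We label partial waves by $\kappa=j+\frac12=1,2,\dots$ and by $m$, which takes $2\kappa$ values. On radial functions,

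$$
D(g_1,g_2)=\Big(g_2'+\frac\kappa rg_2,\;-g_1'+\frac\kappa rg_1\Big).
$$

The regular solution of $DU=pU$ is unique up to normalization:

$$
U_p(r)=\big(pr\,j_{\kappa-1}(pr),\;pr\,j_\kappa(pr)\big).
$$

The transform $\hat g(p)=\int_0^{R_c}U_p\cdot g\,dr$ satisfies $\int_{\mathbb R}|\hat g|^2dp=\pi\|g\|^2$. By the Paley–Wiener theorem for the Hankel transform [17], these transforms make up exactly the following space $\mathcal B_\kappa$. It consists of the entire functions of exponential type at most $R_c$ which are square integrable on the real axis and vanish to order at least $\kappa$ at $p=0$.

Put $X(g)=\psi^\dagger(g)\Psi$ and $A=H_0-E+\Omega$, and let $\Pi$ be the spectral projection of $A$. We first show that in each partial wave there is a positive measure $\sigma^>$, independent of $g$, such that

$$
\|\Pi(dp)X(g)\|^2=\frac1\pi|\hat g(p)|^2\,\sigma^>(dp). \tag{6}
$$

At $p=0$ it is the measure $p^{2\kappa}\sigma^>$ that is meant to be finite. Every integrand below contains this factor.

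The argument is Krein's [15]. Take smooth $g$ and $g_0$ supported in $(0,R_c)$, and a compact interval $I$ on which $p^{-\kappa}\hat g_0(p)\ne0$. Set $\lambda=\hat g/\hat g_0$. For $p\in I$, solve

$$
(D-p)h_p=g-\lambda(p)g_0
$$

inwards from $R_c$, starting from zero. The right-hand side is orthogonal to the regular solution. Near the origin, therefore, $h_p$ has zero Wronskian with the regular solution and is itself regular. Thus $h_p$ is an allowed wave function in (5), and $\|h_p\|\le C$ uniformly on $I$. Equation (5) gives $AX(h)=X(Dh)$ and $\|X(h)\|\le\|h\|$, so

$$
X(g)-\lambda(p)X(g_0)=(A-p)X(h_p).
$$

Divide $I$ into $n$ equal intervals $I_i$, choose $p_i\in I_i$, and apply $\Pi(I_i)$ to this equation at $p=p_i$. The $n$ right-hand sides are orthogonal, and each has norm at most $C|I|/n$. Their sum tends to zero as $n\to\infty$. Hence $\Pi(I)X(g)=\lambda(A)\Pi(I)X(g_0)$, which is (6). It extends to all square-integrable $g$ by continuity.

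The same argument, applied to $\psi(g)\Psi$ and $E+\Omega-H_0$, gives a second measure $\sigma^<$. By (iii), $\sigma^>$ is supported in $p\ge-\mu$ and $\sigma^<$ in $p\le-\mu$. The point $-\mu$ is the Fermi level set by the condensate.

Let $\sigma=\sigma^>+\sigma^<$. The anticommutator in (5) now gives the sum rule

$$
\boxed{\;\int F_1\overline{F_2}\,d\sigma=\int_{\mathbb R}F_1\overline{F_2}\,dp\qquad\text{for all }F_1,F_2\in\mathcal B_\kappa.\;} \tag{7}
$$

The measure $\sigma$ depends on the surface, and it may consist of discrete levels. The integrals (7) do not depend on it.

Next we express the rate in terms of $\sigma$. The mass term creates a positron of energy $k$ in the wave $(\kappa,-m)$, and acts on the ball with $\psi^\dagger(vU_k)/\sqrt\pi$ in the wave $(\kappa,m)$. Energy conservation sets $k=\Omega-p$. The golden rule and (6) give

$$
\Gamma=\frac2\pi\sum_{\kappa,m}J_{\kappa m},\qquad J_{\kappa m}=\int_{[-\mu,\,2\mu]}N_\kappa(p)^2\,d\sigma^>_{\kappa m},\qquad N_\kappa(p)=\int_0^{R_c}v\,U_p\cdot U_k\,dr . \tag{8}
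$$

All final states of the ball are included, with or without pions. Our estimates will not depend on $m$, so we drop this label.

Let $\tilde v(q)$ be the three-dimensional Fourier transform of $v$. The addition theorem for $j_0$ gives

$$
N_\kappa=\frac{pk}{4\pi}\int_0^1dt\,[P_{\kappa-1}+P_\kappa](2t-1)\;\tilde v(q),\qquad q^2=\Omega^2-4pkt . \tag{9}
$$

In terms of Jacobi polynomials, $P_{\kappa-1}+P_\kappa=2tP^{(0,1)}_{\kappa-1}$. Parseval's identity for these polynomials gives

$$
\gamma(p)\equiv\frac2\pi\sum_\kappa2\kappa N_\kappa^2=\frac1{16\pi^3}\int_{2|p-\mu|}^{\Omega}\tilde v(q)^2(\Omega^2-q^2)\,q\,dq . \tag{10}
$$

This would be the spectrum if the quark were free everywhere.

## 4 Evaporation rate of the GMSB B ball

We use units $\mu=v_0=1$, so that $R_c=\pi$ and $v=\sin^2r/r^2$. Since $v_0^2/\mu=\omega^3Q^2/(432\pi^4M_5^2)$, the constant in (1) is

$$
c=\frac2\pi\sum_{\kappa,m} J_{\kappa m}.
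$$

We will bound $N_\kappa^2$ above and below by functions whose integrals are fixed by (7).

### The amplitudes

Put $y=pk=p(2-p)$. The expansion $j_0(\sqrt{z^2-2zw})=\sum_nw^nj_n(z)/n!$ gives

$$
\frac{\tilde v(q)}{4\pi}=\sum_{n\ge0}f_n\,(yt)^n,\qquad f_n=\frac1{n!}\int_0^\pi r^n\sin^2r\;j_n(2r)\,dr .
$$

Define $S=\int_0^\pi r^{-2}\sin^4r\,dr=\mathrm{Si}(2\pi)-\frac12\mathrm{Si}(4\pi)=0.67207$. Then

$$
f_0=\frac S4=0.16802,\qquad f_1=\frac{S+\pi}{8}=0.47671,
$$

$$
f_2=\frac{3S}{32}+\frac{9\pi}{64}=0.50479,\qquad f_3=\frac{5S}{64}+\frac{55\pi}{384}-\frac{\pi^3}{144}=0.28715 .
$$

For $n\ge3$ the first positive zero of $j_n$ exceeds $2\pi$, so every $f_n$ is positive. Setting $q=0$ gives $\sum_n f_n=\pi/2$. From (9),

$$
N_1=\sum_n\frac{2f_n}{n+2}\,y^{n+1},\qquad N_2=\sum_n\frac{2nf_n}{(n+2)(n+3)}\,y^{n+1}.
$$

For $0\le p\le2$ we have $0\le y\le1$, so all terms are nonnegative. Truncating the series, and bounding the remainders with $\sum f_n=\pi/2$, we obtain

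$$
N_1\ge yL(y),\qquad L(y)=0.168+0.3178y+0.2523y^2+0.1148y^3, \tag{11}
$$

$$
N_1\le y\,(0.169+0.729y),\qquad 0\le N_2\le y^2(0.0795+0.1853y). \tag{12}
$$

### The lower bound

Only $\kappa=1$ is needed. Define

$$
C(p)=\frac{\cos\pi p}{(1-4p^2)(1-2p/3)},\qquad G(p)=p^3(1.7-p)\,C(p)^2 .
$$

The function $G$ is the product of $p^2C$ and $p(1.7-p)C$, both of which lie in $\mathcal B_1$. By (7), $\int G\,d\sigma=\int G\,dp$.

Since $G$ is integrable and of type $2\pi$, Poisson summation equates this integral with the sum of $G$ over the half-integers. Only three points contribute, with $C(\frac12)=3\pi/8$ and $C(\frac32)=C(-\frac12)=3\pi/16$. Thus

$$
\int G\,d\sigma=\frac{9\pi^2}{256}\,(0.6+0.675-0.275)=\frac{9\pi^2}{256}. \tag{13}
$$

Outside $(0,1.7)$ we have $G\le0$. Inside this interval, (11) gives

$$
\frac{G}{N_1^2}\le p(1.7-p)Z(p),\qquad Z=\Big[\frac{C(p)}{(2-p)L(y)}\Big]^2 .
$$

To bound this ratio we show that $\ln Z$ is convex on $[0,1.7]$. Summing over the zeros of $C$ gives

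$$
-(\ln C)''\le(2-p)^{-2}+2\sum_{n\ge0}(n+\tfrac32)^{-2}<(2-p)^{-2}+1.87 .
$$

The polynomial $L'^2-LL''$ has positive coefficients, so $\ln L$ is concave in $y$. It follows that

$$
-\frac{d^2}{dp^2}\ln L\ge\frac{2L'(1)}{L(1)}>2.73 .
$$

The factor $2-p$ cancels the term $(2-p)^{-2}$, and we obtain $(\ln Z)''>0$.

Rounded upwards, $Z$ takes the following values.

| $p$ | 0 | 0.2 | 0.5 | 1 | 1.3 | 1.5 | 1.7 |
|---|---|---|---|---|---|---|---|
| $Z$ | 8.86 | 3.72 | 1.74 | 1.38 | 2.12 | 3.90 | 11.47 |

By convexity, $Z$ lies below the exponential interpolation of these values. On each interval, the maximum of $p(1.7-p)$ times this exponential is found by solving a quadratic equation. The six maxima are below 1.12, 1.22, 1.12, 1.12, 1.22 and 1.20.

Hence $G\le\frac54N_1^2$ on $(0,1.7)$, where $\sigma=\sigma^>$. Equation (13) then gives $J_1\ge9\pi^2/320$. There are two values of $m$, so

$$
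c\ge\frac{9\pi}{80}>0.35 . \tag{14}
$$

This bound counts only positrons with energies between $\omega/10$ and $2\omega/3$. It also needs less than (iii). It is enough that adding a baryon to the ball costs at least $2\omega/3$.

### The upper bound

We use three elementary estimates. The first two are

$$
\|U_k\|^2\le\pi,\qquad |U_p(r)|\le\frac{|pr|^\kappa}{(2\kappa-1)!!}. \tag{15}
$$

The first follows by applying $|F(k)|^2\le\int|F|^2dp$, valid for functions of type $\pi$, to the transform of $U_k$. The second holds because the radial equations make $r^{-2\kappa}|U_p|^2$ nonincreasing.

For the third, write $U_p=(a_p,b_p)$. Then $(a_pb_k-b_pa_k)'=(k-p)\,U_p\cdot U_k$, and integration by parts gives

$$
|N_\kappa|\le\frac{\|v'U_p\|\,\|U_k\|}{|k-p|}.
$$

We have $\int_0^\pi v'^2r^2dr=\frac43S$ and $\int_0^\pi v'^2r^4dr=\frac\pi2+2S$. So for $p=-x$ with $0\le x\le1$,

$$
N_1^2\le\frac{0.704\,x^2}{(1+x)^2},\qquad N_2^2\le\frac{0.255\,x^4}{(1+x)^2}. \tag{16}
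$$

Now let $s(p)=\sin\pi(p-1)/[\pi(p-1)]$. It lies in $\mathcal B_1$ and has unit norm. On $[0,2]$ the product formula for the sine gives $s\ge y(0.355+0.645y)$. By (12),

$$
N_1\le0.9\,s,\qquad N_2\le0.265\,y\,s\qquad(0\le p\le2). \tag{17}
$$

*The wave $\kappa=1$.* We claim that on $[-1,2]$

$$
N_1^2\le0.81\,s(p)^2+0.23\,s(-p)^2 .
$$

For $p\ge0$ this follows from (17). For $p=-x$, the inequality $\sin\pi x\ge\pi x(1-x)$ shows that the right-hand side is at least

$$
\frac{x^2}{(1+x)^2}\big[0.81(1-x)^2+0.23(1+x)^2\big]\ge\frac{0.716\,x^2}{(1+x)^2},
$$

which exceeds (16). By (7), $J_1\le1.04$.

*The wave $\kappa=2$.* The function $F=p\,s(p)/(1+p)$ lies in $\mathcal B_2$, and $\int F^2dp=\sum_nF(n)^2=\frac12$. On $[0,2]$, (17) gives

$$
N_2/F\le0.265(2-p)(1+p)<0.5963 .
$$

For $p=-x$ we have $|F|\ge x^2/(1+x)$. Thus $N_2^2\le0.356F^2$ on all of $[-1,2]$, and $J_2\le0.178$.

*The waves $\kappa\ge3$.* We take

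$$
F=j_\kappa(\pi p)=\frac{(\pi p)^\kappa}{(2\kappa+1)!!}\,\Lambda_\kappa(p),\qquad \Lambda_\kappa(p)=\prod_n\Big(1-\frac{p^2}{z_n^2}\Big).
$$

Here $\int F^2dp=1/(2\kappa+1)$, every $z_n$ exceeds 2, and $\sum z_n^{-2}=\pi^2/(4\kappa+6)$.

We first check that on $[-1,2]$

$$
\frac{\|U_k\|^2}{\Lambda_\kappa(p)^2}\le\frac{\pi}{\Lambda_\kappa(1)^2}.
$$

For $|p|\le1$ this follows from (15). For $1\le p\le2$, (15) gives $\|U_k\|^2\le\pi k^6$. On the same interval,

$$
-(\ln\Lambda_\kappa)'\le\frac{2p}{1-p^2/4}\,\frac{\pi^2}{18}<\frac3{2-p},
$$

so $\Lambda_\kappa(p)\ge k^3\Lambda_\kappa(1)$, which completes the check.

Combining $N_\kappa^2\le\|U_k\|^2\|vU_p\|^2$ with (15) and (7), we find

$$
J_\kappa\le\frac{\pi(2\kappa+1)}{\Lambda_\kappa(1)^2}\int_0^\pi v^2\Big(\frac r\pi\Big)^{2\kappa}dr .
$$

For $\kappa=3$ we have $\Lambda_3(1)^{-2}<3.19$, and the integral is $(\pi^3/8-15\pi/64)/\pi^6$. Hence $6J_3<1.38$.

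For $\kappa\ge4$ the zeros $z_n$ increase with $\kappa$, so $\Lambda_\kappa(1)^{-2}\le\Lambda_4(1)^{-2}<2.54$. Put $u=\xi^2$ with $\xi=r/\pi$. The product $\prod_{n\ge2}(1-u/n^2)$ is convex on $[0,1]$, with end values 1 and $\frac12$. Therefore $\sin r/r\le(1-u)(1-u/2)$. Summing the series in $\kappa$,

$$
\sum_{\kappa\ge4}2\kappa J_\kappa\le2.54\,\pi^2\int_0^1(1-u)\Big(1-\frac u2\Big)^4u^4(72-106u+42u^2)\,d\xi<2.54 .
$$

The integrand is a polynomial, and the integral is $0.10116$. Adding all the waves,

$$
c\le\frac2\pi\,(2.08+0.712+1.38+2.54)<4.3 .
$$

Together with (14), this proves (1). For comparison, a freely escaping quark would give $c=\int_0^2\gamma\,dp\simeq0.9$.

## 5 Evaporation rate of the supergravity B ball

The supergravity ball concentrates $v$ far from its surface, and the sum rule then gives more. Write $\Gamma[v]$ for the rate (8) as a functional of $v$. Its square root obeys the triangle inequality. We split $v=v_1+v_2$, where $v_1$ is supported in $r\le a<R_c/2$, and put $T=2R_c-4a$.

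### The inner part

The amplitude $N_\kappa[v_1]$ has type $2a$, is bounded on the real axis, and vanishes to order $\kappa$ at $p=0$. A nonnegative integrable function $\chi$ of type $T$ can be written as $|w|^2$, with $w$ of type $T/2$ [18]. Then $N_\kappa w\in\mathcal B_\kappa$, and (7) gives

$$
\int N_\kappa^2\chi\,d\sigma=\int N_\kappa^2\chi\,dp . \tag{18}
$$

For the interval $I=[-\mu,2\mu]$, Selberg's construction [16] provides integrable functions $\chi_-\le1_I\le\chi_+$ of type $T$, with

$$
\chi_+-\chi_-=\sum_{e=-\mu,\,2\mu}\Big[\frac{\sin\frac T2(p-e)}{\frac T2(p-e)}\Big]^2 .
$$

Both $\chi_+$ and $\chi_+-\chi_-$ are nonnegative, so (18) holds for $\chi_\pm$. Let $\gamma_1$ be the spectrum (10) of $v_1$. Summing over partial waves, we obtain

$$
\Big|\Gamma[v_1]-\int_I\gamma_1\,dp\Big|\le\int(\chi_+-\chi_-)\gamma_1\,dp\le\frac{4\pi}{T}\sup\gamma_1 . \tag{19}
$$

### The outer part

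Let $F(p,k)=\int v_2U_p\cdot U_k\,dr$. It vanishes at $k=0$, so for $0\le k\le\omega$

$$
F(p,k)^2\le2\int_0^\omega|F\,\partial_{k'}F|\,dk' .
$$

For fixed $k'$, both $F$ and $\partial_{k'}F$ lie in $\mathcal B_\kappa$. We integrate over $\sigma$ using (7) and the Cauchy–Schwarz inequality. We then sum over $\kappa$ using Cauchy–Schwarz again and the identities

$$
\sum_\kappa2\kappa|U_k|^2=2k^2r^2,\qquad \sum_\kappa2\kappa|\partial_kU_k|^2=2r^2\Big(1+\frac{k^2r^2}{3}\Big).
$$

The result is

$$
\Gamma[v_2]\le\frac{\omega^2}{\pi}\sqrt{1+\frac{\omega^2R_c^2}{3}}\int v_2^2\,d^3x . \tag{20}
$$

Equations (19) and (20) hold for any profile and any surface.

### The Gaussian limit

Take $v=v_0e^{-r^2/R^2}$ and $a=R_c/4$, and define $v_1$ by cutting $v$ off smoothly between $a-R$ and $a$. Let $R_c/R\to\infty$. Then $T\to\infty$, and $\gamma_1$ converges uniformly to the bounded function $\gamma$. The right-hand sides of (19) and (20) both vanish, so $\Gamma\to\int_I\gamma\,dp$.

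In (10), the momenta $q>\Omega$ contribute a relative amount $O(e^{-2/|K|})$. Up to this correction,

$$
\Gamma=\frac1{8\pi}\int\big(\Omega^2v^2-|\nabla v|^2\big)d^3x=\frac{\mu^2v_0^2R^3}{2\pi}\Big(\frac\pi2\Big)^{3/2}\Big(1-\frac34|K|\Big).
$$

Inserting (4) gives (2).

At finite $R_c$ the errors are given by (19) and (20). For $|K|=0.01$, $R_c=7R$ and $a=3R$ they amount to a few per cent. For $R_c\lesssim5R$ the estimate (20) is too weak to be useful, and we do not claim that (2) is accurate there.

## 6 Constraint on the B ball dark matter

So far $\Gamma$ is the width of the ground state. To turn it into an evaporation time we need one further assumption.

After each event the ball must lose its excess energy and electric charge, which below the pion threshold it can do by emitting $e^-\bar\nu$. Let $t_r$ be the mean time it takes to return to the ground state. One cycle removes at least one baryon and lasts on average no longer than $1/\Gamma+t_r$. We assume $\Gamma t_r\ll1$, so that the evaporation time is $\tau=Q/\Gamma$.

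We have not calculated $t_r$. Weak processes are fast where SU(2) is unbroken [19], and a dimensional estimate gives $t_r\sim(\alpha_2^2\omega)^{-1}\sim10^{-19}$ s for $\omega=10$ MeV, before phase-space factors. A ball with $Q=10^{30}$ which survives for the age of the Universe has $1/\Gamma\gtrsim4\times10^{-13}$ s.

For the GMSB B ball, (1) gives

$$
\tau=\frac{2.8\times10^{16}\ {\rm s}}{c}\Big(\frac{M_5}{10^{30}\,{\rm GeV}}\Big)^2\Big(\frac{10\,{\rm MeV}}{\omega}\Big)^3\Big(\frac{10^{30}}{Q}\Big).
$$

Suppose that observations require $\tau>\tau_*$. Then, whatever the surface dynamics,

$$
M_5>2.3\times10^{30}\ {\rm GeV}\,\Big(\frac{\tau_*}{t_0}\Big)^{1/2}\Big(\frac{\omega}{10\,{\rm MeV}}\Big)^{3/2}\Big(\frac{Q}{10^{30}}\Big)^{1/2}, \tag{21}
$$

where $t_0=13.8$ Gyr. Conversely, this channel satisfies the requirement once $M_5$ is about 3.6 times larger than (21).

Survival of the ball corresponds to $\tau_*=t_0$. The cosmic microwave background requires lifetimes of order $10^{24}$ s for dark matter decaying to $e^\pm$ in this energy range [20]. Even after allowing for the fraction of the energy that the positron carries, this strengthens (21) by two to three orders of magnitude.

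For the supergravity B ball with $m_{3/2}=300$ MeV and $|K|=0.01$, equation (2) and $\tau>10^{10}$ years give

$$
M_5>1.8\times10^{27}\,(Q/10^{20})^{1/2}\ {\rm GeV}.
$$

This agrees with the estimate that HNO obtained by setting their chiral factor to one. In the Gaussian limit that choice is correct for the inclusive width, and the bound continues as $m_{3/2}^{3/2}$ through the pion threshold.

## 7 Conclusions and discussion

The inclusive evaporation rate of a B ball depends only weakly on what happens to the quark at its surface. The free equation of motion in the interior reduces this dependence to one measure in each partial wave, and the anticommutation relations restrict that measure by the sum rule (7). This gives the two-sided bound (1) and the limit (2). Both apply below the pion threshold, and also when the primary quark is a top quark. Lowering $\omega$ below the pion mass therefore does not protect B ball dark matter from the dimension-5 operator.

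Several questions remain open. The endpoints in (1) are not claimed to be optimal. The error estimate for the supergravity ball is useful only when its Gaussian region is wide. The relaxation time in Section 6 has only been estimated.

Our method also needs the lepton to escape. If it is trapped as well, as for $\omega<m_e$ or for a $\tau$ lepton, both spectra can be discrete and the golden-rule rate can vanish. In that case no lower bound follows from the interior dynamics alone. Such channels can only add to the total width, so they do not weaken the lower bound (14).
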